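\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{Prop}{Proposition}[section]
\newtheorem{Lemma}[Prop]{Lemma}
\theoremstyle{definition}
\newtheorem{Rem}[Prop]{Remark}

\def\Prob{\mathbb{P}}
\def\Erw{\mathbb{E}}
\def\R{\mathbb{R}}
\def\Z{\mathbb{Z}}
\DeclareMathOperator{\Tr}{Tr}

\begin{document}

\title{Extremal innovations for the persistence of\\ order-one autoregressive processes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The persistence probabilities of an AR(1) sequence, unlike those of a symmetric random walk, depend on the innovation law. We show that Sparre Andersen's universal identity gives way to sharp universal inequalities. On its whole range of validity, the Mallows-Riordan formula for uniform innovations is an optimal bound for all symmetric unimodal innovations. The Gaussian law is extremal among its scale mixtures, for every time horizon and every drift $\theta\ge-1$. For positive drifts this rests on a result of independent interest: a reversible Markov chain has the smallest survival rate when it is observed at equally spaced times. Finally, for every drift in $(0,1)$, the biexponential law has the largest persistence exponent among symmetric log-concave laws.
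\end{abstract}

\section{Introduction and main results}

Let $X_1,X_2,\ldots$ be independent copies of a symmetric random variable $X$ with density $f$. For a drift $\theta\in\R$, set
\[
Y_0=0,\qquad Y_n=\theta Y_{n-1}+X_n,\qquad p_n^X(\theta)=\Prob[Y_1\ge0,\ldots,Y_n\ge0].
\]
These persistence probabilities do not change when $X$ is rescaled. For $\theta=1$ they do not depend on $X$ at all: by the theorem of Sparre Andersen \cite{SA54},
\begin{equation}\label{SA}
p_n^X(1)=4^{-n}\binom{2n}{n}.
\end{equation}
Alsmeyer, Bostan, Raschel and Simon \cite[Theorem 3]{ABRS} found that part of this universality survives for any $\theta>0$, namely
\begin{equation}\label{dual}
\Big(\sum_{n\ge0}p_n^X(\theta)z^n\Big)\Big(\sum_{n\ge0}p_n^X(1/\theta)z^n\Big)=\frac1{1-z}.
\end{equation}
The two factors do depend on $X$, however, and so does the persistence exponent
\[
\lambda^X(\theta)=\lim_{n\to\infty}p_n^X(\theta)^{1/n}.
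\]
The general theory \cite{AMZ,HKW} identifies it with an eigenvalue that can rarely be computed. For a standard Gaussian variable $G$, the best studied case, one resorts to series expansions \cite{MBE,AK}. See \cite{VW} for Rademacher innovations and \cite{MS} for stable ones.

Two densities stand out by their exact formulae. If $U$ is uniform on $[-1,1]$, then \cite[Theorem 1]{ABRS} gives
\begin{equation}\label{MR}
p_n^U(\theta)=\frac{J_{n+1}(\theta)}{2^n\,n!},\qquad\theta\in[-1,\tfrac12],
\end{equation}
where $J_n$ is the Mallows-Riordan polynomial, which counts labeled trees on $n$ vertices by inversions. It is also shown there that $\lambda^U(\theta)=1/(2(1-\theta)z_\theta)$ on this interval, with $z_\theta$ the first positive zero of $\sum_{n\ge0}\theta^{n(n-1)/2}(-z)^n/n!$. If $L$ has the biexponential density $e^{-|x|}/2$, then $p_n^L(\theta)=2^{-n}(1-\theta)^{1-n}$ for $\theta\le0$ and $n\ge1$, while the work of Larralde \cite{Larr} yields, see \cite{ABRS},
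\begin{equation}\label{Lar}
\sum_{n\ge0}p_n^L(\theta)z^n=\frac{(\theta z;\theta^2)_\infty+(\theta^2z;\theta^2)_\infty}{(z;\theta^2)_\infty+(\theta z;\theta^2)_\infty},\qquad\theta\in(0,1).
\end{equation}
Here $(z;q)_k=\prod_{0\le j<k}(1-zq^j)$.

This paper asks what can be said about all the laws for which no formula exists. It turns out that $U$, $G$ and $L$ are the extremal members of three classical families. In particular, \eqref{MR} and \eqref{Lar} become optimal distribution-free bounds. We know of no earlier extremal results of this kind. We call $X$ unimodal if $f$ is nonincreasing on $(0,\infty)$, and log-concave if $f$ is.

\begin{theorem}\label{T1}
Let $X$ be symmetric and unimodal, and $n\ge1$. Then
\[
p_n^X(\theta)\ge\frac{J_{n+1}(\theta)}{2^n\,n!}\quad\text{for }\theta\in[0,\tfrac12],\qquad
p_n^X(\theta)\le\frac{J_{n+1}(\theta)}{2^n\,n!}\quad\text{for }\theta\in[-1,0],
\]
and $p_n^X(\theta)\le p_n^U(\theta)$ for $\theta\ge2$. If $X$ is log-concave, then also
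\[
p_n^X(\theta)\le p_n^L(\theta)\quad\text{for }\theta\in[0,\tfrac12],\qquad
p_n^X(\theta)\ge p_n^L(\theta)\quad\text{for }\theta\in[-1,0]\cup[2,\infty).
\]
\end{theorem}

The proof is in Section \ref{S2}. For $\theta\in[0,\frac12]$ it is a coupling, which shows more generally that persistence increases along van Zwet's kurtosis order \cite{vZ}. This general monotonicity breaks down just beyond $\frac12$, see Subsection \ref{half}. The drifts between $\frac12$ and $2$ are also more delicate because, by \eqref{SA}, every comparison has to become an equality at $\theta=1$. Our second theorem covers this range as well.

\begin{theorem}\label{T2}
Let $X=RG$, where $R>0$ is any random variable independent of $G$. Then, for every $n\ge1$,
\[
p_n^X(\theta)\ge p_n^G(\theta)\quad\text{for }\theta\in[0,1],\qquad
p_n^X(\theta)\le p_n^G(\theta)\quad\text{for }\theta\in[-1,0]\cup[1,\infty).
\]
\end{theorem}

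No moment condition is needed, and the symmetric stable, Student, logistic and biexponential laws are all of this form. Within this class, \eqref{SA} thus marks the point where a universal inequality changes direction. The proof, in Section \ref{S3}, reads the mixture as an Ornstein-Uhlenbeck process observed at irregular times, and then uses the following inequality. We write $\varrho$ for the spectral radius.

\begin{theorem}\label{T3}
Let $A$ be a real symmetric matrix with nonnegative off-diagonal entries, and $D$ a nonnegative diagonal matrix. If $s_1,\ldots,s_n>0$ have arithmetic mean $s$, then
\begin{equation}\label{rad}
\varrho\big(De^{s_1A}\cdots De^{s_nA}\big)\ge\varrho\big(De^{sA}\big)^n.
\end{equation}
If moreover $A$ is tridiagonal, then
\begin{equation}\label{tr}
\Tr\big(De^{s_1A}\cdots De^{s_nA}\big)\ge\Tr\big((De^{sA})^n\big).
\end{equation}
\end{theorem}

Take for $A$ the symmetrized generator of a reversible Markov chain and for $D$ the indicator of a set. Then \eqref{rad} says that, among all periodic schedules with a given frequency of observations, equal spacing gives the fastest decay of the probability of never seeing the chain outside the set. When all but one of the $s_i$ tend to $0$, \eqref{tr} reduces to a case of the Lieb-Thirring trace inequality.

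Our last theorem extends the extremality of the biexponential law, at the level of exponents, to all drifts in $(0,1)$. The denominator in \eqref{Lar} has exactly one zero $\zeta_\theta$ in $(1,1/\theta)$, as we check in Section \ref{S4}.

\begin{theorem}\label{T4}
Let $X$ be symmetric and log-concave, and $\theta\in(0,1)$. Then $\lambda^X(\theta)$ exists,
\[
\lambda^X(\theta)\le\lambda^L(\theta)=1/\zeta_\theta,
\]
and $p_n^X(\theta)\le\zeta_\theta^{-n}$ for every $n\ge0$.
\end{theorem}

Log-concave laws therefore all have nearly the same exponent.

\begin{corollary}\label{C1}
For every symmetric log-concave $X$ one has the optimal bounds
\[
\frac1{2(1-\theta)z_\theta}\le\lambda^X(\theta)\le\frac1{\zeta_\theta},\qquad\theta\in(0,\tfrac12].
\]
Moreover, for all $\theta\in(0,1)$,
\[
\theta<\lambda^X(\theta)\le\frac{\theta+\sqrt{1-\theta^2}}{1+\sqrt{1-\theta^2}}\le\theta+\sqrt2\,(1-\theta)^{3/2}.
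\]
\end{corollary}

For instance, $z_{1/2}\approx1.4881$ and $\zeta_{1/2}\approx1.4032$, so $\lambda^X(\frac12)$ always lies between $0.672$ and $0.713$.

One natural question is not settled here. We expect the inequalities of Theorem \ref{T1} for $[0,\frac12]$ to hold on all of $[0,1]$. On $(\frac12,1)$ we obtain the biexponential bound only in the form of Theorem \ref{T4}, and we have no proof of the uniform bound. Section \ref{S5} treats the cases of equality and the limits of our statements.

\section{The case $\theta\in[-1,\frac12]$}\label{S2}

\subsection{An exponential formula}

In this subsection $\theta\in(-1,1)$ is arbitrary. Extend $X_1,\ldots,X_n$ to an $n$-periodic sequence indexed by $\Z$. The recursion $\Pi_i=\theta\Pi_{i-1}+X_i$ has a unique $n$-periodic solution, and $(\Pi_1,\ldots,\Pi_n)$ has density $(1-\theta^n)\prod_if(y_i-\theta y_{i-1})$. In such cyclic products we always read $y_0=y_n$. Define
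\begin{equation}\label{an}
a_n^X(\theta)=\Prob[\min\nolimits_i\Pi_i\ge0]=(1-\theta^n)\int_{(0,\infty)^n}\prod_{i=1}^nf(y_i-\theta y_{i-1})\,dy.
\end{equation}
Note that $a_1^X(\theta)=\frac12$. The next formula is of Baxter-Spitzer type; for positive drifts, see the factorization of Donnart and Simon \cite{DS}. We claim no novelty for it and include a proof for completeness.

\begin{Lemma}\label{exp}
For $\theta\in(-1,1)$ one has, as formal power series,
\[
\sum_{n\ge0}p_n^X(\theta)z^n=\exp\Big(\sum_{n\ge1}a_n^X(\theta)\frac{z^n}n\Big).
\]
\end{Lemma}

\begin{proof}
For $s\in\R$ and $k\ge1$, put
\[
e_k(s)=(1-\theta^k)\int_{(s,\infty)^{k-1}}\prod_{i=1}^kf(y_i-\theta y_{i-1})\,dy_1\cdots dy_{k-1},\qquad y_0=y_k=s.
\]
By cyclic symmetry, the minimum of the $k$-periodic solution has density $ke_k$. Hence $\int_0^\infty e_k=a_k^X(\theta)/k$.

The chain started from $s$ is $\theta^ks+Y_k$. It exceeds $s$ at times $1,\ldots,n$ if and only if
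\[
M_n:=\min_{1\le k\le n}\frac{Y_k}{1-\theta^k}>s.
\]
Let $q_n(s)$ be the probability of this event, and $q_0=1$. The minimum is almost surely attained at a single index $k$. For this $k$, replace $X_1,\ldots,X_k$ by the variables $s=Y_k/(1-\theta^k)$ and $y_i=\theta^is+Y_i$, $1\le i<k$. Then $X_i=y_i-\theta y_{i-1}$ with $y_0=y_k=s$, and the Jacobian is $1-\theta^k$. The index $k$ is the minimizer exactly when $y_1,\ldots,y_{k-1}>s$ and the chain restarted from $s$ at time $k$ exceeds $s$ during $n-k$ steps. Thus $M_n$ has density $\sum_{k=1}^ne_kq_{n-k}$, that is,
\[
q_n(s)=\int_s^\infty\sum_{k=1}^ne_k(t)\,q_{n-k}(t)\,dt.
\]
The coefficients of $\exp(\sum_kz^k\int_s^\infty e_k)$ obey the same recursion, so they equal $q_n(s)$. Now take $s=0$.
\end{proof}

For $\theta\in(0,1)$, the lemma and \eqref{dual} give
\[
\sum_{n\ge0}p_n^X(1/\theta)z^n=\exp\Big(\sum_{n\ge1}\big(1-a_n^X(\theta)\big)\frac{z^n}n\Big).
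\]
Since all the numbers $a_n^X(\theta)$ lie in $[0,1]$, we obtain the following principle.

\begin{Lemma}\label{princ}
Let $\theta\in(-1,1)$ and suppose $a_n^X(\theta)\le a_n^{X'}(\theta)$ for all $n$. Then $p_n^X(\theta)\le p_n^{X'}(\theta)$ for all $n$. If $\theta>0$, then also $p_n^X(1/\theta)\ge p_n^{X'}(1/\theta)$ for all $n$.
\end{Lemma}

The function $\theta\mapsto p_n^X(\theta)$ is continuous, because $Y_1,\ldots,Y_n$ have densities. It will therefore be enough to prove Theorems \ref{T1} and \ref{T2} for $\theta\notin\{-1,0,1\}$.

\subsection{Proof of Theorem \ref{T1} for positive drifts}

\begin{Prop}\label{zwet}
Let $\Phi:\R\to\R$ be odd, nondecreasing, and concave on $[0,\infty)$, and suppose that $\Phi(X)$ has a density. Then $a_n^{\Phi(X)}(\theta)\le a_n^X(\theta)$ for all $n\ge1$ and $\theta\in(0,\frac12]$.
\end{Prop}

\begin{proof}
We first show that
\begin{equation}\label{key}
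\Phi(\theta(b+x))\ge\theta\big(\Phi(b)+\Phi(x)\big)\qquad\text{if }b\ge0\text{ and }x\ge-b.
\end{equation}
For $x\ge0$, this is concavity at the points $b,x,0$ with weights $\theta,\theta,1-2\theta$. For $x<0$, concavity and subadditivity give $\Phi(\theta(b-|x|))\ge\theta\Phi(b-|x|)\ge\theta(\Phi(b)-\Phi(|x|))$.

Now consider two real sequences with
\[
y_k=\theta y_{k-1}+x_k,\qquad v_k=\theta v_{k-1}+\Phi(x_k),
\]
and let $(\mathrm H_k)$ be the statement that $y_k\ge0$ and $\Phi(\theta y_k)\ge\theta v_k$. We claim that $(\mathrm H_{k-1})$ and $v_k>0$ imply $(\mathrm H_k)$. Indeed, with $b=\theta y_{k-1}$ we have $\Phi(b)+\Phi(x_k)\ge v_k>0$. This forces $x_k>-b$, so $y_k>0$, and \eqref{key} gives $\Phi(\theta y_k)\ge\theta v_k$.

Let $(x_k)$ be $n$-periodic, and suppose that the periodic solution $(v_k)$ is positive. With $c=\max_k|x_k|$ we have $\theta v_0\le\theta\Phi(c)/(1-\theta)\le\Phi(c)$. So $(\mathrm H_0)$ holds for $y_0=c/\theta$, and $y_k\ge0$ for all $k$. The difference between $(y_k)$ and the periodic solution driven by $(x_k)$ tends to $0$. That solution is therefore nonnegative, and the result follows on taking probabilities.
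\end{proof}

If $X$ is unimodal, then $\Phi(x)=2\Prob[X\le x]-1$ satisfies the assumptions and $\Phi(X)$ is distributed as $U$. Hence $a_n^U(\theta)\le a_n^X(\theta)$.

If $X$ is log-concave, let $x_\infty\le\infty$ be the right endpoint of its support. Tails of log-concave densities are log-concave, so
\begin{equation}\label{haz}
\Lambda(x)=-\log\Prob[|X|>x]
\end{equation}
is a convex increasing bijection from $[0,x_\infty)$ onto $[0,\infty)$. The odd extension $\Phi$ of its inverse satisfies the assumptions, and $\Phi(L)$ is distributed as $X$. Hence $a_n^X(\theta)\le a_n^L(\theta)$. Lemma \ref{princ} now gives Theorem \ref{T1} for $\theta\in(0,\frac12]$ and for $\theta\ge2$.\qed

\begin{Rem}
Started from $y_0=v_0=0$, the induction above orders the two first passage times pathwise. It also applies to $y_k=\sum_i\theta_iy_{k-i}+x_k$ with zero initial values, $\theta_i\ge0$ and $\sum_i\theta_i\le\frac12$. One then propagates $y_k\ge0$ and $\Phi(y_k/2)\ge v_k/2$, using $\Phi(\sum_i\theta_iy_{k-i})\ge\sum_i2\theta_i\Phi(y_{k-i}/2)$ and \eqref{key} at $\theta=\frac12$. So $U$ and $L$ remain extremal for such autoregressions of any order.
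\end{Rem}

\subsection{Proof of Theorem \ref{T1} for negative drifts}

\begin{Prop}\label{neg}
Let $Z$ be symmetric and log-concave, and let $R>0$ be independent of $Z$. For $\theta\in(-1,0)$ and $n\ge1$,
\[
a_n^L(\theta)\le a_n^Z(\theta)\qquad\text{and}\qquad a_n^{RZ}(\theta)\le a_n^Z(\theta).
\]
\end{Prop}

\begin{proof}
Let $g$ be the density of $Z$ and $r=-\theta$. Log-concavity gives
\[
g(y_i+ry_{i-1})\ge g((1+r)y_i)^{1/(1+r)}\,g((1+r)y_{i-1})^{r/(1+r)},
\]
with equality on the positive orthant if $Z=L$. Multiplying over $i$ and integrating, we get $a_n^Z(\theta)\ge(1-\theta^n)(2+2r)^{-n}=a_n^L(\theta)$.

For the second inequality we pass to logarithmic coordinates, as is done for unconditional measures in \cite{CFM}. By \eqref{an}, we have $a_n^{RZ}(\theta)=(1-\theta^n)\Erw[V(\log R_1,\ldots,\log R_n)]$, where the $R_i$ are independent copies of $R$ and
\[
V(t)=\int_{\R^n}\prod_{i=1}^ng\big(e^{u_i-t_i}+re^{u_{i-1}-t_i}\big)\,e^{u_i-t_i}\,du.
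\]
Since $\log g$ is concave and nonincreasing on $(0,\infty)$, the integrand is log-concave in $(u,t)$. Marginals of log-concave functions are log-concave \cite{Pre}, so $V$ is log-concave. It is also invariant under cyclic shifts of $t$ and under addition of a constant vector. Averaging over the $n$ shifts gives $V(t)\le V(0)$, which is the claim.
\end{proof}

By Khinchin's theorem, a symmetric unimodal $X$ can be written as $RU$. Proposition \ref{neg} and Lemma \ref{princ} thus complete the proof of Theorem \ref{T1}. With $Z=G$, they also give Theorem \ref{T2} for negative drifts.\qed

\section{The case $\theta>0$ for Gaussian mixtures}\label{S3}

\subsection{Proof of Theorem \ref{T3}}

Bounding a spectral radius from below through a chain with prescribed marginals goes back to Donsker and Varadhan \cite{DV} and to Friedland and Karlin \cite{FK}. What we need in addition is that the cost of this chain is concave in time. For time derivatives of entropic costs in a different setting, see \cite{CT}.

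By continuity, we may assume in proving \eqref{rad} that the off-diagonal entries of $A$ and the diagonal entries $D(x)$ are positive. Then $K_t=e^{tA}$ is positive definite and has positive entries for $t>0$. Products and quotients of vectors are taken entrywise.

\begin{Lemma}\label{conc}
Let $\mu$ be a positive probability vector. For each $t>0$ there is a unique positive vector $u_t$ with $u_t\cdot K_tu_t=\mu$. The function
\[
\Psi(t)=2\sum_x\mu(x)\log u_t(x)
\]
is concave on $(0,\infty)$.
\end{Lemma}

\begin{proof}
The equation says that $v=\log u_t$ is a critical point of
\[
\frac12\sum_{x,y}K_t(x,y)e^{v(x)+v(y)}-\sum_x\mu(x)v(x).
\]
This function is convex, and the terms with $x=y$ make it coercive with positive definite Hessian. Hence $u_t$ exists, is unique, and is smooth in $t$. The matrix
\begin{equation}\label{Q}
Q_t(x,y)=\frac{u_t(x)K_t(x,y)u_t(y)}{\mu(x)}
\end{equation}
is stochastic, and it is self-adjoint and positive definite on $\ell^2(\mu)$. Its spectrum therefore lies in $(0,1]$.

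Drop the index $t$ and put $w=\dot u/u$ and $h=Au/u$. Differentiating $u\cdot Ku=\mu$ and dividing by $\mu$ gives
\[
(1+Q)w=-Qh.
\]
Averaging against $\mu$, we find
\[
\Psi'=2\langle w,1\rangle_\mu=-\langle h,1\rangle_\mu=-\langle Ku,Au\rangle,
\]
the last scalar product being the Euclidean one. As $A$ and $K$ are symmetric and commute,
\begin{align*}
\Psi''&=-\langle Au,KAu\rangle-2\langle\dot u,KAu\rangle
=-\langle h,Qh\rangle_\mu-2\langle w,Qh\rangle_\mu\\
&=-\big\langle h,\,Q(1-Q)(1+Q)^{-1}h\big\rangle_\mu\le0.\qedhere
\end{align*}
\end{proof}

\begin{proof}[Proof of \eqref{rad}]
Let $u>0$ satisfy $DK_su=\varrho u$, where $\varrho=\varrho(DK_s)$, and normalize it so that $\mu=u\cdot K_su$ is a probability vector. For this $\mu$ we have $u_s=u$ and $D\mu=\varrho u^2$, whence
\begin{equation}\label{tight}
\sum_x\mu(x)\log\big(D(x)\mu(x)\big)=\log\varrho+\Psi(s).
\end{equation}
Let $\xi_0,\ldots,\xi_n$ be the Markov chain with initial law $\mu$ and transition matrices $Q_{s_1},\ldots,Q_{s_n}$. Every $\xi_i$ has law $\mu$. With $M=DK_{s_1}\cdots DK_{s_n}$, formula \eqref{Q} gives
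\[
\langle\mu,M1\rangle=\Erw\Big[\prod_{i=1}^n\frac{D(\xi_{i-1})\mu(\xi_{i-1})}{u_{s_i}(\xi_{i-1})\,u_{s_i}(\xi_i)}\Big].
\]
Jensen's inequality, \eqref{tight} and Lemma \ref{conc} then yield
\[
\log\langle\mu,M1\rangle\ge n\log\varrho+n\Psi(s)-\sum_{i=1}^n\Psi(s_i)\ge n\log\varrho.
\]
Repeating the list $s_1,\ldots,s_n$ any number $m$ of times changes neither $s$ nor $\mu$. So $\langle\mu,M^m1\rangle\ge\varrho^{nm}$ for all $m$, and $\varrho(M)\ge\varrho^n$.
\end{proof}

\begin{proof}[Proof of \eqref{tr}]
Let $A$ be tridiagonal, $M=De^{s_1A}\cdots De^{s_nA}$ and $M_0=(De^{sA})^n$. The $k$-th exterior power of $e^{tA}$ is $e^{tA^{[k]}}$, where $A^{[k]}$ is the additive compound matrix, indexed by increasing $k$-tuples. This matrix is symmetric. Its off-diagonal entries are $0$ or of the form $A(x,x\pm1)$, with no sign, because moving one index to a free neighbouring position keeps a tuple increasing. The exterior powers of $D$ are diagonal and nonnegative.

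This has two consequences. First, all minors of $M$ and $M_0$ are nonnegative. By the Gantmacher-Krein theorem \cite[Chapter 5]{Pin}, such matrices have real nonnegative eigenvalues, say $\ell_1\ge\ell_2\ge\cdots$ and $\ell_1^0\ge\ell_2^0\ge\cdots$. Second, \eqref{rad} applies to each exterior power and gives
\[
\ell_1\cdots\ell_k\ge\ell_1^0\cdots\ell_k^0\qquad\text{for every }k.
\]
Weak log-majorization implies weak majorization \cite[Chapter II]{Bha}, so $\sum_k\ell_k\ge\sum_k\ell_k^0$.
\end{proof}

\subsection{Proof of Theorem \ref{T2}}

Let $\varphi$ be the density of $G$, and let $\kappa_t(x,\cdot)$ be the normal density with mean $e^{-t}x$ and variance $1-e^{-2t}$. For $n\ge2$ and $s_1,\ldots,s_n>0$, set
\[
I(s_1,\ldots,s_n)=\int_{(0,\infty)^n}\prod_{i=1}^n\kappa_{s_i}(y_{i-1},y_i)\,dy.
\]

\begin{Prop}\label{OU}
If $s_1,\ldots,s_n$ have mean $s$, then $I(s_1,\ldots,s_n)\ge I(s,\ldots,s)$.
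\end{Prop}

\begin{proof}
The kernel $\kappa_t$ defines a Hilbert-Schmidt operator on $L^2(\varphi)$, with eigenvalues $e^{-kt}$ and the orthonormal Hermite polynomials $H_k$ as eigenfunctions. The integral $I$ is the trace of the product of these operators, each multiplied by the indicator of $(0,\infty)$. Thus, with $k_0=k_n$,
\begin{equation}\label{herm}
I(s_1,\ldots,s_n)=\sum_{k_1,\ldots,k_n\ge0}\ \prod_{i=1}^ne^{-k_is_i}\,d(k_{i-1},k_i),\qquad d(k,l)=\int_0^\infty H_kH_l\,\varphi.
\end{equation}

Let $A_N$ be the generator of the Ehrenfest chain on $\{0,\ldots,N\}$, which jumps from $x$ to $x+1$ at rate $(N-x)/2$ and to $x-1$ at rate $x/2$. Let $D_N$ be the indicator of $\{x>N/2\}$. The chain is reversible for the symmetric binomial law. So a positive diagonal conjugation makes $A_N$ symmetric and leaves $D_N$ unchanged, and \eqref{tr} holds for this pair.

The eigenvalues of $A_N$ are $0,-1,\ldots,-N$, and its eigenfunctions are the Krawtchouk polynomials. Hence $\Tr\prod_i(D_Ne^{s_iA_N})$ is given by the series in \eqref{herm}, with $d(k,l)$ replaced by the matrix element $d_N(k,l)$ of $D_N$ in the orthonormal Krawtchouk basis, or by $0$ if $\max(k,l)>N$. We have $|d_N(k,l)|\le1$. The binomial law in the variable $(2x-N)/\sqrt N$ converges to that of $G$, together with all its moments. Its orthonormal polynomials therefore converge coefficientwise to the $H_k$, and $d_N(k,l)\to d(k,l)$. Dominated convergence in \eqref{tr} concludes the proof.
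\end{proof}

Fix $\theta\in(0,1)$ and $n\ge2$. By \eqref{an},
\[
a_n^{RG}(\theta)=(1-\theta^n)\,\Erw\int_{(0,\infty)^n}\prod_{i=1}^n\frac1{R_i}\,\varphi\Big(\frac{y_i-\theta y_{i-1}}{R_i}\Big)dy.
\]
Given $R_1,\ldots,R_n$, let $(\sigma_i)$ be the positive $n$-periodic solution of $\sigma_i^2=\theta^2\sigma_{i-1}^2+R_i^2$, and define $s_i>0$ by
\[
e^{-s_i}=\theta\sigma_{i-1}/\sigma_i,\qquad\text{so that}\qquad R_i/\sigma_i=\sqrt{1-e^{-2s_i}}.
\]
The substitution $y_i\mapsto\sigma_iy_i$ turns the last integral into $I(s_1,\ldots,s_n)$. By periodicity, the mean of the $s_i$ is $s=-\log\theta$, whatever the $R_i$ are. If $R=1$, then every $s_i$ equals $s$. Proposition \ref{OU} thus gives $a_n^{RG}(\theta)\ge a_n^G(\theta)$, and Lemma \ref{princ} yields Theorem \ref{T2} for the drifts $\theta$ and $1/\theta$.\qed

\section{The case $\theta\in(0,1)$ for log-concave innovations}\label{S4}

Throughout this section $\theta\in(0,1)$ and $X$ is symmetric and log-concave. We pair the quasi-stationary law for $X$ with an eigenfunction for a multiple of $L$. The scale of that multiple is then chosen so that two changes of sign occur at the same point.

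\subsection{A quasi-stationary law and an eigenfunction}

\begin{Lemma}\label{qsd}
The exponent $\lambda=\lambda^X(\theta)$ exists, $\lambda>\theta$, and $p_n^X(\theta)\le\lambda^n$ for all $n$. There is a random variable $W\ge0$, independent of $X$, such that
\begin{equation}\label{W}
\Erw[h(\theta W+X);\,\theta W+X\ge0]=\lambda\,\Erw[h(W)]\qquad\text{for all measurable }h\ge0.
\end{equation}
Its density is log-concave, continuous on $[0,\infty)$ and positive at $0$.
\end{Lemma}

\begin{proof}
Let $W_n$ have the law of $Y_n$ given $Y_1,\ldots,Y_n\ge0$. Then $W_{n+1}$ is distributed as $\theta W_n+X$ conditioned to be nonnegative, an event of probability $\lambda_n=p_{n+1}^X(\theta)/p_n^X(\theta)$. For $n\ge1$, the density of $W_n$ is log-concave by \cite{Pre}. The kernel $(u,y)\mapsto f(y-\theta u)$ is totally positive of order two, so this step preserves the likelihood ratio order \cite{Kar}. Since $W_0=0$, the sequence $(W_n)$ increases in that order, hence stochastically. Therefore $\lambda_n$ increases to a limit $\lambda$, which is the exponent, and $p_n^X(\theta)\le\lambda^n$.

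Let $m_n=\Erw W_n$ for $n\ge1$. The function $t\mapsto-\log\Prob[W_n>t]$ is convex and vanishes at $0$. Its value at $W_n$ has mean $1$, so its value at $m_n$ is at most $1$. It follows that $\Prob[W_n\le t]\le t/m_n$ for $t\ge0$, and so $\lambda_n\ge1-\Erw|X|/(\theta m_n)$. Consequently
\[
m_n-\Erw|X|/\theta\le\lambda_nm_{n+1}=\Erw(\theta W_n+X)^+\le\theta m_n+\Erw|X|,
\]
and $(m_n)$ is bounded. Thus $W_n$ converges in law to a limit $W$, which satisfies \eqref{W}. Its law is log-concave, as a weak limit of such laws.

By \eqref{W}, $W$ has the density $\lambda^{-1}\Erw f(y-\theta W)$ on $[0,\infty)$. This is continuous, being the convolution of a bounded function with an integrable one. The left endpoint $l$ of its support satisfies $l\le\theta l$, so $l=0$, and the density at $0$ is $\lambda^{-1}\Erw f(\theta W)>0$. Finally, $\lambda\Erw W=\Erw(\theta W+X)^+>\theta\Erw W$.
\end{proof}

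For $z\in(1,1/\theta)$, the denominator in \eqref{Lar} vanishes if and only if
\begin{equation}\label{zeta}
(z-1)\prod_{k\ge0}\frac{1-z\theta^{2k+2}}{1-z\theta^{2k+1}}=1.
\end{equation}
The left side increases from $0$ to $\infty$, so there is exactly one solution $\zeta=\zeta_\theta$. Put $c_k=(\zeta\theta)^k/(\theta^2;\theta^2)_k$. By Euler's identity,
\[
S_1:=\sum_{k\ge0}c_k=\frac1{(\zeta\theta;\theta^2)_\infty},\qquad S_2:=\sum_{k\ge0}c_k\theta^k=\frac1{(\zeta\theta^2;\theta^2)_\infty},
\]
and \eqref{zeta} reads $\zeta S_1=S_1+S_2$. Define $\psi=0$ on $(-\infty,0)$, and on $[0,\infty)$ let
\begin{equation}\label{psi}
\psi(0)=\frac{S_1+S_2}{\zeta\theta},\qquad\psi'(y)=\sum_{k\ge0}c_k\,e^{-\theta^{k+1}y}.
\end{equation}

\begin{Lemma}\label{eig}
For all $y\ge0$, one has $\zeta\,\Erw[\psi(\theta y+L)]=\psi(y)$.
\end{Lemma}

\begin{proof}
For $u\ge0$ and $s\in(0,1)$,
\[
\Erw[e^{-s(u+L)};\,u+L>0]=\frac{e^{-su}-\frac12(1+s)e^{-u}}{1-s^2}.
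\]
Since $\zeta\theta c_k=(1-\theta^{2k+2})c_{k+1}$, the derivative of $y\mapsto\zeta\Erw[\psi(\theta y+L)]$ is
\[
\tfrac12\zeta\theta\psi(0)e^{-\theta y}+\sum_{k\ge1}c_k\Big(e^{-\theta^{k+1}y}-\tfrac12(1+\theta^k)e^{-\theta y}\Big).
\]
The term $k=0$ vanishes and may be added to the sum, so this equals $\psi'(y)$. At $y=0$,
\[
\Erw[\psi(L)]=\frac12\Big(\psi(0)+\sum_{k\ge0}\frac{c_k}{1+\theta^{k+1}}\Big)=\frac{(S_1+S_2)+(S_1-S_2)}{2\zeta\theta}=\frac{\psi(0)}\zeta.\qedhere
\]
\end{proof}

\subsection{Proof of Theorem \ref{T4}}

Let $g$ be the density of $\theta W$. For $b>0$ put $\psi_b=\psi(\cdot/b)$ and
\[
\Delta_b(x)=\Erw[\psi_b(\theta W+x)+\psi_b(\theta W-x)],\qquad x\ge0.
\]
Then $\Delta_b'=\alpha_b-\beta_b$, with the bounded continuous functions
\[
\alpha_b(x)=\int_0^\infty g(y)\psi_b'(x+y)\,dy,\qquad
\beta_b(x)=\psi(0)g(x)+\int_0^\infty\psi_b'(y)g(x+y)\,dy.
\]
By \eqref{W} and Lemma \ref{eig}, we have $\Erw\Delta_b(|X|)=2\lambda\Erw\psi_b(W)$ and $\Erw\Delta_b(b|L|)=2\zeta^{-1}\Erw\psi_b(W)$. With $\Lambda$ as in \eqref{haz}, subtraction gives, for every $b>0$,
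\begin{equation}\label{diff}
2\Big(\lambda-\frac1\zeta\Big)\Erw\psi_b(W)=\int_0^\infty\big(\alpha_b(t)-\beta_b(t)\big)\big(e^{-\Lambda(t)}-e^{-t/b}\big)\,dt.
\end{equation}
Taking $X=L$ and $b=1$ shows that $\lambda^L(\theta)=1/\zeta$.

The next lemma says that the first factor under the integral changes sign at most once. Its proof uses the mechanism behind Ibragimov's theorem \cite{Ibr} that log-concave densities preserve unimodality under convolution.

\begin{Lemma}\label{cross}
If $x>0$ and $\alpha_b(x)\le\beta_b(x)$, then $\alpha_b<\beta_b$ on $[0,x)$.
\end{Lemma}

\begin{proof}
First, $\beta_b(0)-\alpha_b(0)=\psi(0)g(0)>0$. By \eqref{psi}, $\alpha_b$ is a positive combination of distinct decreasing exponentials, so it is decreasing and strictly log-convex. Choose $s>0$ with $e^{sx}\alpha_b(x)=\alpha_b(0)$. Then $e^{st}\alpha_b(t)<\alpha_b(0)$ for $0<t<x$.

Put $g_s(t)=e^{st}g(t)$ and $\omega(y)=e^{-sy}\psi_b'(y)$, so that $g_s$ is log-concave, $\omega$ is decreasing, and
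\[
\Gamma(t):=e^{st}\beta_b(t)=\psi(0)g_s(t)+\int_t^\infty\omega(y-t)g_s(y)\,dy.
\]
Inside the support of $g$, the function $\Gamma$ is locally Lipschitz, and almost everywhere
\[
\frac{\Gamma'(t)}{g_s(t)}=\psi(0)(\log g_s)'(t)-\omega(0)+\int_0^\infty|\omega'(y)|\,\frac{g_s(t+y)}{g_s(t)}\,dy.
\]
The integral converges because $\omega'(y)=O(e^{-sy})$. By log-concavity, the right side is nonincreasing in $t$. Beyond the support of $g$ we have $\Gamma=0$. So the continuous function $\Gamma$ is unimodal on $[0,\infty)$, and for $0<t<x$,
\[
e^{st}\beta_b(t)\ge\min\{\Gamma(0),\Gamma(x)\}\ge\alpha_b(0)>e^{st}\alpha_b(t).\qedhere
\]
\end{proof}

For $x\in(0,x_\infty)$, choose $b=b(x)=x/\Lambda(x)$. Since $\Lambda$ is convex, the second factor under the integral in \eqref{diff} is then nonnegative on $[0,x]$ and nonpositive on $[x,\infty)$. The function $b(x)$ is continuous and nonincreasing, with $b(0+)=1/(2f(0))$. Therefore
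\[
\delta(x)=\alpha_{b(x)}(x)-\beta_{b(x)}(x)
\]
is continuous and $\delta(0+)=-\psi(0)g(0)<0$. There are two cases.

Suppose that $\delta(x)=0$ for some $x$. By Lemma \ref{cross}, $\alpha_b<\beta_b$ on $[0,x)$. Moreover $\alpha_b>\beta_b$ on $(x,\infty)$, since otherwise the lemma would give $\delta(x)<0$. The integrand in \eqref{diff} is thus nonpositive everywhere, and $\lambda\le1/\zeta$.

Suppose instead that $\delta<0$ on $(0,x_\infty)$. For every $x$, the integrand is then nonpositive on $[0,x]$ by Lemma \ref{cross}, and it is at most $\beta_b(t)e^{-t/b}$ for $t>x$. The integral is therefore at most
\[
b\,\|\beta_b\|_\infty\,e^{-x/b}\le\big(b(0+)\psi(0)\|g\|_\infty+\psi'(0)\big)\,e^{-\Lambda(x)},
\]
which tends to $0$ as $x\uparrow x_\infty$. Since $\Erw\psi_b(W)\ge\psi(0)>0$, we again get $\lambda\le1/\zeta$. The bound on $p_n^X(\theta)$ follows from Lemma \ref{qsd}.\qed

\subsection{Proof of Corollary \ref{C1}}

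The first display follows from Theorems \ref{T1} and \ref{T4}, and its bounds are attained by $U$ and $L$. The inequality $\lambda^X(\theta)>\theta$ is part of Lemma \ref{qsd}. The sequence $u_m=1-\zeta\theta^m$, $m\ge1$, is positive and concave, so $u_{2k+1}^2\ge u_{2k}u_{2k+2}$ for $k\ge1$. Hence
\[
\prod_{k\ge1}\frac{u_{2k+2}}{u_{2k+1}}\le\prod_{k\ge1}\sqrt{\frac{u_{2k+2}}{u_{2k}}}=\frac1{\sqrt{u_2}}.
\]
By \eqref{zeta} it follows that $1-\zeta\theta\le(\zeta-1)\sqrt{u_2}\le(\zeta-1)\sqrt{1-\theta^2}$. Solving for $1/\zeta$ gives the stated fraction, which exceeds $\theta$ by at most $(1-\theta)\sqrt{1-\theta^2}\le\sqrt2\,(1-\theta)^{3/2}$.\qed

\section{Miscellanea}\label{S5}

\subsection{Cases of equality}

A single value of \eqref{MR} is enough to single out the uniform law among the symmetric unimodal ones.

\begin{Prop}
Suppose that one of the inequalities of Theorem \ref{T1} or \ref{T2} is an equality for some $n\ge2$ and some $\theta\notin\{-1,0,1\}$. Then $X$ is distributed as a multiple of the corresponding variable $U$, $L$ or $G$.
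\end{Prop}

\begin{proof}
In Lemma \ref{exp} and in its version for $1/\theta$, the coefficient of $z^n$ is strictly monotone in $a_2$. So the two laws have the same $a_2$. With $r=\min(|\theta|,1/|\theta|)\in(0,1)$, one has
\[
a_2^X(\pm r)=\tfrac14\pm\tfrac12\,\Prob[|X_2|<r|X_1|].
\]

Let $X=RZ$ with $Z=U$ or $Z=G$. The density of $\log|Z_2/Z_1|$ is $e^{-|x|}/2$ or $1/(\pi\cosh x)$, and both decrease strictly in $|x|$. Its distribution function $F$ therefore satisfies $F(c+t)+F(c-t)>2F(c)$ for $c=\log r<0$ and $t\ne0$. As $\log(R_1/R_2)$ is symmetric, equality forces $R_1=R_2$ almost surely, so $R$ is constant.

In the comparison with $L$, equality means $\Erw e^{-\Lambda(r|X|)}=\Erw e^{-r\Lambda(|X|)}$. Since $\Lambda$ is convex and $\Lambda(0)=0$, this forces $\Lambda(rx)=r\Lambda(x)$ on $(0,x_\infty)$, and $\Lambda$ is linear.
\end{proof}

\subsection{The thresholds $\frac12$ and $-1$}\label{half}

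Monotonicity along van Zwet's order holds on no interval $[0,c]$ with $c>\frac12$. To see this, let $n\ge3$ and let $\theta_n>0$ solve $\theta+\cdots+\theta^{n-1}=1$. These numbers decrease to $\frac12$, and they also delimit the validity of \eqref{MR} for fixed $n$ in \cite{ABRS}. Let $X_\varepsilon$ be symmetric, with $|X_\varepsilon|$ uniform on $[1-\varepsilon,1+\varepsilon]$. For $0<\eta<\varepsilon<1$, the variable $X_\eta$ is distributed as $\Phi(X_\varepsilon)$ for a piecewise linear $\Phi$ as in Proposition \ref{zwet}.

If $\varepsilon$ is small and $\theta$ is close to $\theta_n$, survival requires the first $n-1$ innovations to be positive. Hence
\[
2^np_n^{X_\varepsilon}(\theta)=1+\Prob\big[|X_n|\le\theta|X_{n-1}|+\cdots+\theta^{n-1}|X_1|\big].
\]
By symmetry this equals $\frac32$ at $\theta_n$, so it is less than $2$ for a slightly larger $\theta$. For such a $\theta$ and small $\eta$, we have $2^np_n^{X_\eta}(\theta)=2$, which contradicts monotonicity. These laws are not unimodal, so they leave open the extension of Theorem \ref{T1} to $(\frac12,1)$.

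Theorem \ref{T1} does not extend past $-1$ either. For $\theta<-1$ one has $p_2^U(\theta)=1/(8|\theta|)<1/(4+4|\theta|)=p_2^L(\theta)$, whereas $p_3^U(-1)=\frac1{24}>\frac1{32}=p_3^L(-1)$. Just below $-1$, the order of the two laws therefore depends on $n$.

\end{document}
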